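\documentclass[a4paper, oneside]{article}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Npos}{{\mathbb{N}_+}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\cyl}{Cyl}

\begin{document}

\title{Surjective cellular automata on beta-shifts and the classification of direct prime beta-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
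\maketitle

\begin{abstract}
We prove that every surjective cellular automaton (CA) on a non-sofic beta-shift $S_\beta$ has exactly one almost equicontinuous direction. The existence of such a direction was known for reversible CA, and we show that it can fail without surjectivity. We also determine all topologically direct prime beta-shifts, which solves a problem of Kopra: $S_\beta$ is a product of two nontrivial subshifts if and only if the $\beta$-expansion of one is a finite word $a_1\cdots a_m$ and some integer $n$ with $2\leq n<\beta$ satisfies $n^i\mid a_i$ for all $i$.
\end{abstract}

\noindent\textbf{Keywords:} cellular automata, beta-shifts, blocking words, direct topological factorizations, zeta functions

\section{Introduction}

A subshift restricts both the cellular automata (CA) that act on it and the ways in which it splits into a product. The two kinds of restriction are related. On a product of two infinite transitive subshifts, shifting only one component gives a reversible CA which is sensitive in all directions in the sense of Sablik~\cite{Sab08}. A mixing subshift without such CA is therefore topologically direct prime.

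Kopra~\cite{Kop20} proved that every reversible CA on a non-sofic beta-shift $S_\beta$ has an almost equicontinuous direction and deduced that these shifts are direct prime. A second proof of primeness is in~\cite{Kop23}. Surjective CA are handled in~\cite{Kop20} when $S_\beta$ is not synchronizing, in which case they are powers of the shift. On sofic beta-shifts there are reversible CA with all directions sensitive~\cite{KopDiss,KopGlider}, so this route to primeness is closed. Problem~5.2 of~\cite{Kop20} asks which sofic beta-shifts are direct prime, and Problem~5.4 asks when $S_{n\gamma}$ is conjugate to $S_n\times S_\gamma$ for an integer $n$. The second problem is solved in~\cite{Kop20} when $S_\gamma$ is of finite type, and the journal version~\cite{Kop21} excludes such a conjugacy when $S_\gamma$ is strictly sofic and $\gamma$ is a quadratic Pisot number.

In this paper we first extend the theorem on reversible CA to all surjective CA on all non-sofic beta-shifts (Theorem~\ref{surjEqui}), and we show that on no beta-shift does it extend to all CA (Proposition~\ref{nonsurj}). We then solve both problems for all bases (Theorem~\ref{classification} and Corollary~\ref{twoBeta}). Strictly sofic beta-shifts are always direct prime, and a beta-shift of finite type is direct prime unless it has one of the factorizations $S_n\times S_{\beta/n}$ found in~\cite{Kop20}. Every factorization into two nontrivial subshifts agrees with one of these at the level of zeta functions, but we give an example where it does not agree up to conjugacy.

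\section{Preliminaries}

We mostly use the notation of~\cite{Kop20}, and we refer to~\cite{LM95} for symbolic dynamics, including subshifts of finite type (SFT), edge shifts and sofic shifts.

Subshifts $X\subseteq A^\Z$ are two-sided, and the shift map is $\sigma(x)[i]=x[i+1]$. We write $x[i,j]$, $x[i,\infty]$ and $x[-\infty,i]$ for the finite and one-way infinite segments of $x$, and we abbreviate $x^+=x[0,\infty]$. The language of $X$ is $L(X)$, and $\cyl_X(w,i)$ is the set of $x\in X$ in which the word $w$ occurs at position $i$. A subshift is \emph{nontrivial} if it has more than one point. Factors of mixing subshifts are mixing, and nontrivial mixing subshifts are infinite.

A \emph{cellular automaton} on $X$ is a continuous map $F:X\to X$ commuting with $\sigma$. It has \emph{radius} $r$ if $x[i-r,i+r]$ determines $F(x)[i]$.

\begin{definition}
A word $w\in L(X)$ is \emph{blocking} for a radius-$r$ CA $F$ if there is an interval $I\subseteq[0,\abs{w}-1]$ of at least $r+1$ integers such that $F^t(x)$ and $F^t(y)$ agree on $I$ for all $x,y\in\cyl_X(w,0)$ and $t\in\N$.
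\end{definition}

A CA on a transitive subshift is \emph{almost equicontinuous} if and only if it has a blocking word~\cite[Proposition~2.1]{Sab08}, and otherwise it is \emph{sensitive}.

\begin{definition}
For coprime integers $p$ and $q>0$, the number $p/q$ is an \emph{almost equicontinuous direction} or a \emph{sensitive direction} of $F$ according as $\sigma^p\circ F^q$ is almost equicontinuous or sensitive.
\end{definition}

\begin{definition}
A word $w\in L(X)$ is \emph{synchronizing} if $y[-\infty,i-1]z[i,\infty]\in X$ whenever $y,z\in\cyl_X(w,i)$.
\end{definition}

\begin{definition}
A subshift is \emph{(topologically) direct prime} if it is not conjugate to a product of two nontrivial subshifts.
\end{definition}

Let $X$ be an SFT and let $p_n(X)$ be the number of points fixed by $\sigma^n$. The \emph{spectrum} of $X$ is the list $\mu_1,\dots,\mu_k$ of nonzero eigenvalues, with multiplicities, of a matrix whose edge shift is conjugate to $X$. We have $p_n(X)=\sum_i\mu_i^n$, and the zeta function of $X$ is $1/P_X$, where
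\[P_X(t)=\prod_{i=1}^k(1-\mu_it)=1-b_1t-\dots-b_kt^k\in\Z[t].\]
By Newton's identities the lists $p_1(X),\dots,p_n(X)$ and $b_1,\dots,b_n$ determine each other (with $b_i=0$ for $i>k$), and
\begin{equation}\label{newton}
p_1(X)=b_1,\qquad p_2(X)=b_1^2+2b_2,\qquad p_3(X)=b_1^3+3b_1b_2+3b_3.
\end{equation}
If $X$ is nontrivial and mixing, then the element of largest modulus in its spectrum is a real number greater than $1$. If $Y$ is an SFT with spectrum $\nu_1,\dots,\nu_l$, then $p_n(X\times Y)=p_n(X)p_n(Y)$, so the spectrum of $X\times Y$ consists of the $kl$ numbers $\mu_i\nu_j$. Finally, if a product of two subshifts is a mixing SFT, then both of them are mixing SFTs~\cite[Proposition~6]{Lind84}.

\section{Beta-shifts}

The facts in this section are classical, see~\cite{Par60,Bla89}. For $\beta>1$ put $r_0=1$, $a_i=\lfloor\beta r_{i-1}\rfloor$ and $r_i=\beta r_{i-1}-a_i$. The \emph{expansion of one} is $d(\beta)=a_1a_2\cdots$. It satisfies $\sum_ia_i\beta^{-i}=1$ and $0\leq a_i\leq a_1$. If $a_m$ is its last nonzero digit, we call it \emph{finite}, write $d(\beta)=a_1\cdots a_m$ and put $d^*(\beta)=(a_1\cdots a_{m-1}(a_m-1))^\infty$. Otherwise $d^*(\beta)=d(\beta)$. Sequences, and words of equal length, are ordered lexicographically. By Parry's theorem, a sequence of nonnegative integers other than $10^\infty$ is an expansion of one if and only if it is greater than all its proper suffixes. A finite word is \emph{greater than all its shifts} if it has this property when padded with $0^\infty$.

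\begin{definition}
The \emph{beta-shift} with base $\beta$ is
\[S_\beta=\{x\in\{0,\dots,\lfloor\beta\rfloor\}^\Z\mid x[i,\infty]\leq d^*(\beta)\mbox{ for all }i\in\Z\}.\]
\end{definition}

For an integer $n\geq2$ this gives the full shift $S_n$ on $n$ symbols. The subshift $S_\beta$ is mixing with entropy $\log\beta$, and its language consists of the subwords of elements of $Y_\beta^*$, where $Y_\beta=\{a_1\cdots a_{i-1}b\mid i\geq1,\ 0\leq b<a_i\}$. It is sofic exactly when $d(\beta)$ is eventually periodic and an SFT exactly when $d(\beta)$ is finite. If $d(\beta)=a_1\cdots a_m$, then $S_\beta$ is conjugate to the edge shift of a companion matrix and
\[P_{S_\beta}(t)=1-a_1t-\dots-a_mt^m.\]

Hofbauer~\cite{Hof78} proved that $S_\beta$ has a unique measure of maximal entropy, which we denote by $\rho_\beta$. It corresponds to Parry's invariant measure on $[0,1)$, which is equivalent to Lebesgue measure, so $\rho_\beta$ is positive on nonempty open sets. We record a standard consequence.

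\begin{lemma}\label{measure}
Every surjective CA $F$ on $S_\beta$ preserves $\rho_\beta$.
\end{lemma}
\begin{proof}
Since $F$ is a factor map, it sends some $\sigma$-invariant probability measure $\rho$ to $\rho_\beta$. Factor maps do not increase entropy, so $\rho$ has maximal entropy and $\rho=\rho_\beta$.
\end{proof}

\section{Surjective CA on beta-shifts}

Until Example~\ref{xor} we assume that $S_\beta$ is not sofic, and we write $d=d[0]d[1]\cdots$ for $d(\beta)$. The suffixes of $d$ are then pairwise distinct. Our starting point is the following result.

\begin{proposition}[{\cite[Proposition~4.1]{Kop20}}]
For every surjective CA $F$ on $S_\beta$ there is a unique $i\in\Z$ such that $F(y)^+=d$ implies $y[i,\infty]=d$ for all $y\in S_\beta$.
\end{proposition}

This $i$ is the \emph{intrinsic shift} of $F$, and $F$ is \emph{shiftless} if $i=0$. In general $\sigma^{-i}\circ F$ is shiftless.

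The blocking word for a reversible CA is obtained in~\cite{Kop20} by splicing configurations and applying the inverse CA. We also splice, but we use this to find a lexicographic threshold that $F$ never crosses upwards. The invariant measure then takes the place of the inverse and rules out downward crossings.

\begin{lemma}\label{compare}
Let $F$ be a shiftless surjective CA of radius $r\in\Npos$, and let $y\in S_\beta$ and $j,k\in\N$. If $y[k,k+2r-1]=d[j,j+2r-1]$ and $y[k,\infty]\leq d[j,\infty]$, then $F(y)[k+r,\infty]\leq d[j+r,\infty]$.
\end{lemma}
\begin{proof}
Choose $e\in S_\beta$ with $F(e)^+=d$, so that $e^+=d$. Define $z$ by $z[-\infty,j-1]=e[-\infty,j-1]$ and $z[j,\infty]=y[k,\infty]$. For $i<j$ we have $z[i,\infty]\leq e[i,\infty]\leq d$, and for $i\geq j$ the sequence $z[i,\infty]$ is a suffix of $y$. Hence $z\in S_\beta$. The configurations $z$ and $e$ agree up to position $j+2r-1$, so
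\[F(z)^+=d[0,j+r-1]\,F(y)[k+r,\infty].\]
The claim follows from $F(z)^+\leq d$.
\end{proof}

\begin{lemma}\label{threshold}
For every $r\in\Npos$ and all sufficiently large $K$ there is a sequence $\theta<d$ with $\theta[0,K]=d[0,K]$ such that every shiftless surjective CA $F$ of radius $r$ satisfies
\[y^+\leq\theta\implies F(y)^+\leq\theta\qquad(y\in S_\beta).\]
\end{lemma}
\begin{proof}
Among the suffixes of $d$ that begin with a given word of length $2r+1$, at most one is the least. There are finitely many such words, so there is $k_0$ such that for each $k\geq k_0$ we can choose $j=j(k)$ with
\[d[j,j+2r]=d[k,k+2r]\qquad\mbox{and}\qquad d[j,\infty]<d[k,\infty].\]
Put $\theta_k=d[0,k-1]\,d[j,\infty]$. Then $\theta_k<d$, and $\theta_k$ agrees with $d$ on $[0,k+2r]$. For every $F$ as in the statement and every $k\geq k_0$ we claim that
\begin{equation}\label{local}
y[0,k+2r-1]=d[0,k+2r-1]\ \mbox{ and }\ y^+\leq\theta_k\quad\implies\quad F(y)^+\leq\theta_k.
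\end{equation}
Indeed, Lemma~\ref{compare} gives $F(y)[k+r,\infty]\leq d[j+r,\infty]=\theta_k[k+r,\infty]$, and $F(y)[0,k+r-1]\leq d[0,k+r-1]=\theta_k[0,k+r-1]$ because $F(y)\in S_\beta$.

Since $F$ is shiftless, compactness shows that for all large $K\geq k_0$
\begin{equation}\label{compact}
F(y)[0,K]=d[0,K]\quad\implies\quad y[0,k_0+2r-1]=d[0,k_0+2r-1].
\end{equation}
There are finitely many CA of radius $r$, so every large $K$ works for all our $F$ at once. Let $\theta=\theta_{k_1}$ be the greatest of $\theta_{k_0},\dots,\theta_K$. From $\theta_K\leq\theta<d$ we get $\theta[0,K]=d[0,K]$.

Suppose that $y^+\leq\theta$, and let $n\in\N$ be least with $y[n]\neq d[n]$, so $y[n]<d[n]$. If $n<k_0+2r$, then~\eqref{compact} gives $F(y)[0,K]<d[0,K]$ and therefore $F(y)^+<\theta$. If $k_0+2r\leq n<k_1+2r$, put $k=n-2r$. As $\theta_k$ agrees with $d$ on $[0,n]$, we have $y^+<\theta_k$, and~\eqref{local} gives $F(y)^+\leq\theta_k\leq\theta$. If $n\geq k_1+2r$, we apply~\eqref{local} with $k=k_1$.
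\end{proof}

The blocking words that we obtain depend only on the radius, and they stay blocking when the rule is changed from one time step to the next.

\begin{proposition}\label{wall}
For every $r\in\Npos$ there are arbitrarily large $N$ such that, whenever $G$ is a finite composition of shiftless surjective CA of radius $r$,
\[y[0,N]=d[0,N]\implies G(y)[0,N-1]=d[0,N-1]\qquad(y\in S_\beta).\]
\end{proposition}
\begin{proof}
Take $K$ and $\theta$ from Lemma~\ref{threshold}, and let $N>K$ be the first position where $\theta$ and $d$ differ. The set $C=\{y\in S_\beta\mid y^+\leq\theta\}$ satisfies $C\subseteq G^{-1}(C)$, so $\rho_\beta(G^{-1}(C)\setminus C)=0$ by Lemma~\ref{measure}. The set
\[\{y\in S_\beta\mid y^+>\theta\mbox{ and }G(y)^+<\theta\}\]
is open and contained in $G^{-1}(C)\setminus C$, so it is empty. If $y[0,N]=d[0,N]$, then $y^+>\theta$ and hence $\theta\leq G(y)^+\leq d$. Both bounds begin with $d[0,N-1]$.
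\end{proof}

\begin{theorem}\label{surjEqui}
Let $S_\beta$ be non-sofic and let $F$ be a surjective CA on $S_\beta$ with intrinsic shift $i$. Then $-i$ is an almost equicontinuous direction of $F$, and all other directions are sensitive.
\end{theorem}
\begin{proof}
Let $r\in\Npos$ be a radius of the shiftless CA $F_0=\sigma^{-i}\circ F$, and fix $h$ with $d[h]\neq d[0]$. Choose $N>\max\{r,h\}$ by Proposition~\ref{wall}. Applying that proposition to the powers of $F_0$ shows that $d[0,N]$ is blocking for $F_0$.

If $p/q\neq-i$, then $H=\sigma^p\circ F^q=\sigma^s\circ F_0^q$ with $s=p+qi\neq0$. Let $w\in L(S_\beta)$ and $c\in\Z$. By mixing, for large $t$ there are $x,y\in\cyl_{S_\beta}(w,0)$ in which $d[0,N]$ occurs at positions $c+st$ and $c+st-h$ respectively. Then $H^t(x)[c]=d[0]\neq d[h]=H^t(y)[c]$. Thus $H$ has no blocking word.
\end{proof}

The theorem does cover CA that are not reversible.

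\begin{example}\label{xor}
Let $d(\beta)=4s$, where $s\in\{2,3\}^\N$ is not eventually periodic. Membership in $S_\beta$ is unaffected by exchanging the symbols $0$ and $1$ at any set of positions. Hence we get a CA on $S_\beta$ by putting $F(x)[i]=x[i]+x[i+1]\bmod 2$ when $x[i],x[i+1]\in\{0,1\}$ and $F(x)[i]=x[i]$ otherwise. It is surjective, since a preimage can be computed recursively on each maximal run of symbols from $\{0,1\}$, starting at the right end of the run if there is one. On the other hand $F(0^\Z)=F(1^\Z)$.
\end{example}

Neither hypothesis of Theorem~\ref{surjEqui} can be removed. Every nontrivial mixing sofic shift has a reversible CA with all directions sensitive~\cite[Theorem~5.2.19]{KopDiss}, and such a CA can be transferred to any beta-shift at the cost of surjectivity.

\begin{proposition}\label{nonsurj}
For every $\beta>1$ there is a CA on $S_\beta$ with all directions sensitive.
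\end{proposition}
\begin{proof}
Choose $g\in\Npos$ with $10^{g-1}\in Y_\beta$, and let $Z\subseteq S_\beta$ be the mixing SFT of all bi-infinite concatenations of $0$ and $10^{g-1}$. Define $R:S_\beta\to Z$ by $R(x)[i]=1$ if $x[i,i+g-1]=10^{g-1}$ and $R(x)[i]=0$ otherwise. This map is the identity on $Z$. Let $G$ be a CA on $Z$ with all directions sensitive and put $F=G\circ R$.

Suppose that $H=\sigma^p\circ F^q$ has a blocking word. Extend it to a word $w\in Y_\beta^*$ and put $v=0^gw0^g$, which is also blocking. Let $v'$ be the word at positions $[0,\abs{v}-1]$ in the image under $R$ of the configuration that has $v$ at these positions and zeros elsewhere. Then $v'$ begins and ends with $0^g$. Given $z\in\cyl_Z(v',0)$, replace this occurrence of $v'$ by $v$. The result $x$ is a concatenation of words of $Y_\beta$, so $x\in S_\beta$, and $R(x)=z$. Therefore $(\sigma^p\circ G^q)^t(z)=H^t(x)$ for all $t\geq1$. This makes $v'$ blocking for $\sigma^p\circ G^q$, a contradiction.
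\end{proof}

\section{The direct prime beta-shifts}

Non-sofic beta-shifts are direct prime by~\cite[Theorem~5.1]{Kop20}. We treat the strictly sofic ones next, and then the SFTs, which take most of the work.

For a subshift $X$ let $\partial X$ be the set of points of $X$ that contain no synchronizing word. For transitive sofic $X$ this is the derived shift studied by Thomsen~\cite{Tho06}. We include proofs of the basic properties that we need.

\begin{lemma}\label{derived}
Let $X$, $X'$ and $Y$ be subshifts.
\begin{enumerate}
\item A conjugacy $\phi:X\to X'$ maps $\partial X$ onto $\partial X'$.
\item If $\partial X$ is empty, then $X$ is an SFT.
\item $(\partial X)\times Y\subseteq\partial(X\times Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be a radius of $\phi$ and $\phi^{-1}$, and suppose that $x[i,j]$ is synchronizing. Let $y',z'\in X'$ agree with $\phi(x)$ on $[i-2r,j+2r]$. Their preimages $y,z$ agree with $x$ on $[i-r,j+r]$, so $y[-\infty,i-1]z[i,\infty]$ belongs to $X$ and has the image $y'[-\infty,i-1]z'[i,\infty]$. Thus $\phi(x)[i-2r,j+2r]$ is synchronizing, and the first claim follows by symmetry.

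Extensions of synchronizing words are synchronizing. If $\partial X$ is empty, then by compactness all sufficiently long words of $L(X)$ are synchronizing, and $X$ is an SFT by~\cite[Theorem~2.1.8]{LM95}. The third claim holds because the first component of a synchronizing word of $X\times Y$ is synchronizing for $X$.
\end{proof}

\begin{theorem}\label{strictlySofic}
If $S_\beta$ is sofic but not an SFT, then it is direct prime.
\end{theorem}
\begin{proof}
Write $d^*(\beta)=d(\beta)=uv^\infty$. A word $w\in L(S_\beta)$ that does not occur in $d(\beta)$ is synchronizing: any word of $L(S_\beta)$ ending in $w$ is strictly smaller than the prefix of $d(\beta)$ of the same length, so gluing along $w$ creates no suffix greater than $d(\beta)$. Hence if $x\in\partial S_\beta$, then $x[i-\abs{u},j]$ occurs in $uv^\infty$ and $x[i,j]$ occurs in $v^\infty$ for all $i\leq j$. So $x$ has period $\abs{v}$, and $\partial S_\beta$ is finite.

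Suppose that $S_\beta$ is conjugate to $X\times Y$ with $X$ and $Y$ nontrivial, and hence infinite. One of them, say $X$, is not an SFT. By Lemma~\ref{derived} the set $\partial X$ is nonempty and $\partial S_\beta$ is infinite, a contradiction.
\end{proof}

For SFTs we follow Lind~\cite{Lind84} in studying factorizations through the spectrum. It is known that the elements of the spectrum of $S_\beta$ other than $\beta$ are bounded in modulus by the golden ratio~\cite{Sol94,FLP94}. We start from the same factorization of $P_{S_\beta}$ as these papers, but we need to bound products of several elements. The tool is Landau's inequality in the following form.

\begin{lemma}\label{landau}
Let $R(t)=\sum_ic_it^i=\prod_{j=1}^s(1-\lambda_jt)$. For $n\leq s$ and $u>0$,
\[u^n\abs{\lambda_1\cdots\lambda_n}^2\leq\sum_i\abs{c_i}^2u^i.\]
\end{lemma}
\begin{proof}
By Jensen's formula the geometric mean of $\abs{R}^2$ on the circle $\abs{t}=\sqrt u$ is $\prod_j\max\{1,u\abs{\lambda_j}^2\}$, which is at least the left side. By Parseval's identity the right side is the arithmetic mean.
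\end{proof}

\begin{lemma}\label{rootBound}
Let $S_\beta$ be an SFT. Then $\beta$ is the only positive real number in its spectrum, and it occurs once. The product of any $n$ of the remaining entries of the spectrum has modulus at most
\[C_n=\left(\left(1+\frac1{n+1}\right)^n\frac{9n+25}{16}\right)^{1/2}.\]
In particular $C_3<2.52$, $C_4<2.82$, $C_5<3.076$ and $C_6<3.32$.
\end{lemma}
\begin{proof}
The first claim holds because $P_{S_\beta}$ has negative derivative on $[0,\infty)$. The recursion defining $d(\beta)$ gives $P_{S_\beta}(t)=(1-\beta t)Q(t)$ for the polynomial $Q(t)=\sum_{i\geq0}r_it^i$, where $r_0=1$ and $0\leq r_i\leq1$. For $x,y\in[0,1]$ we have
\[\left(y-\frac x4\right)^2\leq\frac9{16}-\frac12(1-y)+\frac7{16}(1-x),\]
because the left side is convex, the right side is affine, and the inequality holds at the four corners of the square. Summing, we get for $0<u<1$
\[\sum_{i\geq1}\left(r_i-\frac{r_{i-1}}4\right)^2u^i\leq\frac{9u}{16(1-u)}-\left(\frac12-\frac{7u}{16}\right)\sum_{i\geq1}(1-r_i)u^i\leq\frac{9u}{16(1-u)}.\]
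Now apply Lemma~\ref{landau} to $(1-t/4)Q(t)$ with $u=(n+1)/(n+2)$.
\end{proof}

\begin{proposition}\label{spectral}
If an SFT $S_\beta$ is conjugate to $X\times Y$ with $X$ and $Y$ nontrivial, then $X$ and $Y$ are mixing SFTs and one of $P_X$, $P_Y$ has degree one.
\end{proposition}
\begin{proof}
We already know that $X$ and $Y$ are mixing SFTs. List their spectra $\mu_1,\dots,\mu_k$ and $\nu_1,\dots,\nu_l$ in order of nonincreasing modulus, and put $\mu=\mu_1$ and $\nu=\nu_1$. Assume to the contrary that $2\leq k\leq l$. Write $d(\beta)=a_1\cdots a_m$ and
\[P_X(t)=1-b_1t-\dots-b_kt^k,\qquad P_Y(t)=1-c_1t-\dots-c_lt^l.\]
We begin with some general observations.

By Lemma~\ref{rootBound} the only positive number among the $\mu_i\nu_j$ is $\mu_1\nu_1=\beta$. Thus $P_X$ has just one positive root $1/\mu$, which is simple, and so $b_k\geq1$. Similarly $c_l\geq1$. From $b_1c_1=a_1\geq1$ and~\eqref{newton} we get $b_1,c_1\geq1$. Note also that $p_n(X)\geq p_1(X)$ for all $n$.

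Put $M_i=\abs{\mu_1\cdots\mu_i}$ and $N_j=\abs{\nu_1\cdots\nu_j}$. Since $M_k=b_k\geq1$ and $N_l=c_l\geq1$, the ordering by modulus gives $M_i,N_j\geq1$ for all $i\leq k$ and $j\leq l$. The $i+j-2$ numbers
\begin{equation}\label{hookList}
\mu\nu_2,\dots,\mu\nu_j,\quad\mu_2\nu,\dots,\mu_i\nu
\end{equation}
are entries of the spectrum of $S_\beta$ other than $\beta$, and their product has modulus $\mu^{j-2}\nu^{i-2}M_iN_j$. Therefore
\begin{equation}\label{hook}
\mu^{j-2}\nu^{i-2}M_iN_j\leq C_{i+j-2}\qquad(2\leq i\leq k,\ 2\leq j\leq l).
\end{equation}
We will also use that the positive roots of $x^2-x-1$, $x^3-x^2-1$ and $x^4-x^3-1$ exceed $1.6$, $1.465$ and $1.38$ respectively.

\medskip\noindent\emph{Case 1: $k=2$.} Since $b_1,b_2\geq1$, we have $\mu>1.6$ and $\mu_2<0$. No $\nu_j$ is negative, as $\mu_2\nu_j$ would then be positive. So $\nu$ is the only real $\nu_j$, and $l$ is odd. If $l\geq5$, then~\eqref{hook} with $(i,j)=(2,5)$ gives $\mu^3<3.076$, which is false. Hence $l=3$, and $(i,j)=(2,3)$ gives $\mu b_2c_3<2.52$, so $b_2=c_3=1$.

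Write $P_X(t)=1-bt-t^2$ and $P_Y(t)=1-ct+et^2-t^3$, where $b,c\geq1$. Expanding $P_{S_\beta}(t)=P_Y(\mu t)P_Y(\mu_2t)$ by means of $\mu+\mu_2=b$ and $\mu\mu_2=-1$, we find
\begin{gather*}
a_1=bc,\qquad a_2=c^2-e(b^2+2),\qquad a_3=b(b^2+3-ce),\\
a_4=c(b^2+2)-e^2,\qquad a_5=be.
\end{gather*}
From $a_4\leq a_1$ we get $e^2\geq c(b^2-b+2)\geq2c$, and then $a_5\geq0$ shows that $e>0$. From $a_2\geq0$ we get $c^2\geq e(b^2+2)$. Multiplying the two inequalities and dividing by $ce$ yields $ce\geq2(b^2+2)$. Thus $a_3<0$, a contradiction.

\medskip\noindent\emph{Case 2: $k\geq3$ and $\beta\geq2$.} If $k\geq4$, then~\eqref{hook} with $(i,j)=(4,4)$ gives $\beta^2<3.32$, which is false. Hence $k=3$, and $(i,j)=(3,3)$ gives $\beta b_3N_3<2.82$. It follows that $\beta<2.82$, $a_1=2$, $b_3=1$ and $b_1\in\{1,2\}$. The inequality $p_2(X)\geq p_1(X)$ reads $b_1^2+2b_2\geq b_1$. As $\mu$ is the only positive root of $x^3-b_1x^2-b_2x-1$, the possibilities are
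\[
\begin{array}{c|cccc}
b_1 & 1 & 1 & 2 & 2\\
b_2 & 0 & \geq1 & -1 & \geq0\\ \hline
\mu & >1.465 & >1.8 & >1.7 & >2
\end{array}
\]

Suppose that $l=3$. Then also $c_3=1$, so the table applies to $Y$ as well. By symmetry let $b_1=1$ and $c_1=2$. The bound $\mu\nu<2.82$ forces $b_2=0$ and $c_2=-1$. Then $p_2(X)p_2(Y)=2$, whereas $p_2(S_\beta)=4+2a_2\geq4$.

Suppose that $l\geq4$. Now $(i,j)=(3,4)$ gives $\mu\beta<3.076$. Thus $\mu<1.54$, so $P_X(t)=1-t-t^3$ and $\beta<3.076/1.465<2.1$. This implies $2\beta^{-1}+\beta^{-4}>1$, and hence $a_2=a_3=a_4=0$. But then $p_4(S_\beta)=16$ is not divisible by $p_4(X)=5$.

\medskip\noindent\emph{Case 3: $k\in\{3,4\}$ and $\beta<2$.} Here all $a_i$ lie in $\{0,1\}$ and $b_1=1$. By~\eqref{newton}, the inequalities $p_2(X),p_3(X)\geq1$ say that $b_2\geq0$ and $b_2+b_3\geq0$. Together with $b_k\geq1$ they give $P_X(t)\leq1-t-t^k$ on $[0,1]$. Hence $\mu>1.465$ if $k=3$ and $\mu>1.38$ if $k=4$. Apply Lemma~\ref{landau} to $P_{S_\beta}$, the numbers $\mu\nu_1,\dots,\mu\nu_k$ and $u=3/4$. As $N_k\geq1$, we obtain
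\[\left(\tfrac34\mu^2\right)^k\leq\sum_{i\geq0}\left(\tfrac34\right)^i=4.\]
The left side exceeds $1.6^3>4$ if $k=3$ and $1.42^4>4$ if $k=4$, a contradiction.

\medskip\noindent\emph{Case 4: $k\geq5$ and $\beta<2$.} Now $d(\beta)$ is a binary word that begins with $10^{g-1}1$ for some $g\geq1$. Since it is greater than all its shifts, any two of its ones are at distance at least $g$. Also $\beta^{-1}+\beta^{-g-1}\leq1$, that is,
\begin{equation}\label{betaLower}
\beta^g(\beta-1)\geq1.
\end{equation}
For $n\leq g$ we have $p_n(S_\beta)=1$ and therefore $p_n(X)=1$. This means that $P_X(t)\equiv1-t\pmod{t^{g+1}}$, so $k\geq g+1$. Consequently $h=\max\{4,g\}$ satisfies $h+1\leq k\leq l$. The list~\eqref{hookList} with $i=j=h+1$, together with $\beta$, consists of $2h+1$ numbers whose product has modulus at least $\beta^h$. Lemma~\ref{landau} for $P_{S_\beta}$ gives $u^{2h+1}\beta^{2h}\leq1+u/(1-u^g)$, or
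\begin{equation}\label{gap}
(u\beta)^{2h}\leq\frac1u+\frac1{1-u^g}\qquad(0<u<1).
\end{equation}
For $g\leq3$ we have $h=4$. The choice $u=0.9$ and the bound~\eqref{betaLower} contradict~\eqref{gap}:
\[
\begin{array}{c|ccc}
g & \beta & \mbox{left side of~\eqref{gap}} & \mbox{right side of~\eqref{gap}}\\ \hline
1 & >1.6 & >18 & <11.2\\
2 & >1.465 & >9 & <6.4\\
3 & >1.38 & >5.6 & <4.9
\end{array}
\]
For $g\geq4$ we have $h=g$ and $\beta^g>3.07$. The latter follows from~\eqref{betaLower} if $\beta\leq1.325$ and from $\beta^g\geq\beta^4$ otherwise. With $u=0.7^{1/g}$ the left side of~\eqref{gap} exceeds $(0.7\cdot3.07)^2>4.6$, while the right side is less than $1.1+3.4=4.5$. This contradiction completes the proof.
\end{proof}

It remains to combine these results with the conjugacies of~\cite[Theorem~5.7]{Kop20}. That theorem states in particular that if $d(\gamma)=b_1\cdots b_m$, $n\geq2$ is an integer and $(nb_1)(n^2b_2)\cdots(n^mb_m)$ is greater than all its shifts, then $S_{n\gamma}$ is conjugate to $S_n\times S_\gamma$.

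\begin{theorem}\label{classification}
Let $\beta>1$. The beta-shift $S_\beta$ fails to be direct prime if and only if $d(\beta)=a_1\cdots a_m$ is finite and there is an integer $n$ such that
\begin{equation}\label{divisible}
2\leq n<\beta\qquad\mbox{and}\qquad n^i\mid a_i\quad\mbox{for }1\leq i\leq m.
\end{equation}
For each such $n$ the shift $S_\beta$ is conjugate to $S_n\times S_{\beta/n}$. Whenever $S_\beta$ is conjugate to $X\times Y$ with $X$ and $Y$ nontrivial, there is such an $n$ for which $X$ and $Y$ are, in some order, mixing SFTs with the zeta functions of $S_n$ and $S_{\beta/n}$.
\end{theorem}
\begin{proof}
Suppose that~\eqref{divisible} holds and put $b_i=a_i/n^i$. For $i\geq2$ we have $b_i\leq a_1/n^i<b_1$, so $b_1\cdots b_m$ is greater than all its shifts. Since $\sum_ib_i(\beta/n)^{-i}=1$ and $\beta/n>1$, this word is $d(\beta/n)$. By the theorem just quoted, $S_\beta$ is conjugate to $S_n\times S_{\beta/n}$.

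Conversely, let $S_\beta$ be conjugate to $X\times Y$ with $X$ and $Y$ nontrivial. By~\cite[Theorem~5.1]{Kop20} and Theorem~\ref{strictlySofic}, $S_\beta$ is an SFT. By Proposition~\ref{spectral} we may assume that $P_X(t)=1-nt$, where $n$ is an integer. Both factors have positive entropy, so $2\leq n<\beta$. Now $P_{S_\beta}(t)=P_Y(nt)$, and $P_Y$ has integer coefficients. This proves~\eqref{divisible}, and the first paragraph shows that $P_Y=P_{S_{\beta/n}}$.
\end{proof}

For example, $S_\beta$ is direct prime for all $\beta<4$. The least nonintegral base for which it is not direct prime is $2+2\sqrt2$, whose expansion of one is $44$. The theorem also answers~\cite[Problem~5.4]{Kop20}, even without assuming that one of the two bases is an integer.

\begin{corollary}\label{twoBeta}
Let $\alpha,\gamma>1$. The product $S_\alpha\times S_\gamma$ is conjugate to a beta-shift (necessarily $S_{\alpha\gamma}$) if and only if, possibly after exchanging $\alpha$ and $\gamma$, the number $\alpha$ is an integer, $d(\gamma)=b_1\cdots b_m$ is finite and $(\alpha b_1)\cdots(\alpha^mb_m)$ is greater than all its shifts.
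\end{corollary}
\begin{proof}
Sufficiency is the quoted theorem. If the product is conjugate to $S_\beta$, then Theorem~\ref{classification} and a comparison of entropies give $\{\alpha,\gamma\}=\{n,\beta/n\}$ for some $n$ satisfying~\eqref{divisible}. As in the proof of that theorem, $d(\beta)$ arises from $d(\beta/n)$ by multiplying the $i$th digit by $n^i$.
\end{proof}

In the last statement of Theorem~\ref{classification}, equality of zeta functions cannot be strengthened to conjugacy.

\begin{example}
Let $\gamma=3+\sqrt{10}$ and $\beta=2\gamma$, so $d(\gamma)=61$ and $d(\beta)=(12)(4)$. Write $X_M$ for the edge shift of a matrix $M$ and put
\[A=\mat6110,\qquad B=\mat3523,\qquad C=\mat3{10}13.\]
Then $S_\gamma$ is conjugate to $X_A$. Recall that $X_{UV}$ and $X_{VU}$ are conjugate for nonnegative integer matrices $U,V$, and that $S_2\times X_M$ is conjugate to $X_{2M}$. The identities
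\[C=\mat3110\mat1301,\quad A=\mat1301\mat3110,\quad 2B=\mat1002\mat6{10}23,\quad 2C=\mat6{10}23\mat1002\]
show that $S_\beta$ is conjugate to $S_2\times X_B$ as well as to $S_2\times S_\gamma$.

If $X_B$ were conjugate to $X_A$, then $A$ and $B$ would be shift equivalent~\cite[Chapter~7]{LM95}, and hence similar over $\Z$ because their determinants are $-1$. The vector $v=(1,0)^T$ satisfies $\det(v,Av)=1$. For an integer vector $v=(x,y)^T$, however, $\det(v,Bv)=2x^2-5y^2$ is never $\pm1$ modulo $5$. Thus $X_B$ is not conjugate to $S_\gamma$, nor by entropy to any other beta-shift.

Both $X_B$ and $S_\gamma$ are direct prime. Indeed, their spectrum has two elements with product $-1$, and in a nontrivial factorization one factor would have a spectrum consisting of a single integer $n\geq2$ with $n^2\mid1$. So $S_\beta$ has two inequivalent factorizations into direct primes.
\end{example}

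We do not know whether the other factor can also vary within its zeta function. For integral $\beta$ this is the uniqueness question for direct prime factorizations of full shifts over $\Z$, which is raised in~\cite{Mey17}.

\begin{problem}
If $S_\beta$ is conjugate to $X\times Y$ and $P_X(t)=1-nt$ with $n\geq2$, must $X$ be conjugate to $S_n$?
\end{problem}

\end{document}
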